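\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calC}{\mathfrak{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calf}{\mathfrak{f}}
\newcommand{\calg}{\mathfrak{g}}
\newcommand{\calh}{\mathfrak{h}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Cliff}{Cliff}
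\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ddiv}{div}

\title{Secant divisors and the gonality of metrized complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the secant theorem of Coppens and Martens to metrized complexes. On a complex with $n$ components, a divisor of rank $r\geq 2$ and degree $d\geq (n+1)(2r-4)$ forces the gonality to be at most $d-2r+4$, whatever the graph, the edge lengths and the components are. For divisors of rank three, and for the complexes of irreducible nodal curves, we obtain the optimal bound $d-2r+3$ in large degree. The proof combines Lov\'asz's matroid parity theorem with a study of base points in complete families of pencils.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that a smooth curve carries a divisor of degree $d$ and rank $r$. Subtracting any $r-1$ points leaves a pencil of degree $d-r+1$. Coppens and Martens showed that almost twice as many points can be subtracted if they are chosen well: when $d\geq 4r-7$, the gonality is at most $d-2r+3$ \cite[Theorem A]{CM}. This is the main step in their proof that the gonality of a curve exceeds its Clifford index by at most three. It explains why special divisors of high rank are accompanied by pencils of low degree, a phenomenon whose first instance is the case of equality in Clifford's theorem.

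Divisors on graphs \cite{BN}, and more generally on metrized complexes \cite{AB}, have a rank that satisfies Riemann--Roch and Clifford's inequality. The case of equality was settled by Coppens for metric graphs \cite{Co1}, and by Len for metrized complexes \cite{Len}. Jensen and Len proposed a tropical Martens' theorem in the appendix to \cite{Len}. It fails in general (see \cite{Co3}), but holds under a slightly stronger restriction on the degree \cite{CZ}. Whether the Coppens--Martens inequality has a tropical counterpart was raised in \cite{DJKM}, and Coppens answered this for chains of cycles \cite{Co2}.

The difficulty is that a divisor of rank $r$ on a metrized complex does not come with a map to $\mathbb{P}^r$, so the enumerative formulas for secant spaces used in \cite{CM} are not available. We show that their conclusion nevertheless survives, up to a loss of one.

\begin{theorem*}[\ref{mainTheorem}]
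Let $\calC$ be a metrized complex with $n$ components, and suppose that it carries a divisor of degree $d$ and rank at least $r\geq 2$. If $d\geq (n+1)(2r-4)$, then
$$
\gon(\calC)\leq d-2r+4.
$$
Moreover, $\gon(\calC)\leq d-2r+3$ if $r=3$ and $d\geq 2n+3$, or if $\calC$ is irreducible and $d\geq 6r-11$.
\end{theorem*}

Components are counted in a model without loops, and \emph{irreducible} refers to the complexes that come from irreducible nodal curves (Definition \ref{irreducible}). No bound is imposed on the genus or on the number of edges, and nothing is assumed to be general. The constant $3$ cannot be lowered, as smooth plane curves show. The theorem follows from a more precise statement, in which the size of the graph plays no role: a single component of large gonality produces secants for the whole complex.

\begin{theorem*}[\ref{secant}]
Let $\calD$ be a divisor of rank at least $r\geq 2$ on a metrized complex $\calC$ that has a component of gonality at least $2r-3$. Then there is an effective divisor $\calE$ of degree $2r-4$ such that $\calD-\calE$ has positive rank. If $r\leq 3$, or if $\calC$ is irreducible, then there is such a divisor of degree $2r-3$.
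\end{theorem*}

These results fall short of a full Coppens--Martens inequality in two ways. We do not know whether $4$ can always be replaced by $3$ (see Remark \ref{gap}). Also, the secants are found on the algebraic part of the complex, so the method gives nothing new when all the components are rational. In particular, we do not settle the question for metric graphs.

The proof has two ingredients. Fix a component $C$. For each point $y$ outside $C$, the representatives of $\calD$ that pass through $y$ determine a linear space of functions on $C$, and the rank of $\calD$ bounds the dimensions of the intersections of these spaces from below. We first use Lov\'asz's min--max theorem for matroid parity \cite{Lovasz} to turn those bounds into a large complete family of pencils on $C$ that meet all the spaces. We then move in this family and collect base points one at a time. The lemma that provides them is a variant of a theorem of Fulton, Harris and Lazarsfeld \cite{FHL}. The following example shows why the first step is needed.

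\begin{example}\label{example}
Let $C\subset\mathbb{P}^4$ be a smooth, nondegenerate, linearly normal curve of degree $d\geq 9$, and suppose that a plane $\Pi$ contains six points $p_1,q_1,p_2,q_2,p_3,q_3$ of $C$. Form $\calC$ by attaching, for each $i$, a loop with nodes $p_i$ and $q_i$. Let $\calD$ be a hyperplane section of $C$.

To reach $j\geq 1$ points on the $i$-th loop, it is enough to spend $p_i+q_i$ and $j-1$ further chips at these two nodes. Since the six nodes impose at most three conditions on hyperplanes, any three points of $\calC$ impose at most four. Hence $\calD$ has rank at least $3$.

If the three lines $p_iq_i$ pass through a common point, then projection from that point maps the nodal curve to $\mathbb{P}^3$, and we may look for trisecant lines there. If they do not, there is no such projection. Consider instead the pencils of hyperplanes that have a member containing $\Pi$. They form a family of dimension $4=2r-2$, and each of them reaches every point of $\calC$. Let $S$ consist of three of the remaining $d-6$ points on a hyperplane through $\Pi$. Then $S$ is in the base locus of one of these pencils, and $\calD-S$ has degree $d-3$ and positive rank.
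\end{example}

Lov\'asz's theorem will show that the two patterns in the example, a common center of projection and a common span, are enough to handle the general case.

\section{Preliminaries}\label{sec:preliminaries}

We follow the conventions of \cite{AB}. A metrized complex $\calC$ consists of a metric graph $\Gamma$ with a loopless model, a smooth projective complex curve $C_v$ for each vertex $v$, and distinct points of $C_v$ indexed by the edges at $v$. The curves are the \emph{components} of $\calC$, and the marked points are their \emph{nodes}. A point of $\calC$ is either a point of a component or an interior point of an edge.

A rational function $\calf$ consists of a piecewise linear function $f_\Gamma$ on $\Gamma$ with integer slopes, and a nonzero rational function $f_v$ on each component. At an interior point of an edge, the coefficient of $\ddiv(\calf)$ is the sum of the outgoing slopes of $f_\Gamma$. The restriction of $\ddiv(\calf)$ to $C_v$ is $\ddiv(f_v)+\ddiv_v(f_\Gamma)$, where $\ddiv_v(f_\Gamma)$ assigns to each node the outgoing slope of $f_\Gamma$ along its edge. A divisor $\calD$ has rank at least $r$ if $\calD-\calE$ is equivalent to an effective divisor for every effective $\calE$ of degree $r$. The \emph{gonality} $\gon(\calC)$ is the least degree of a divisor of positive rank.

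For a divisor $M$ on a curve $C$, we regard $H^0(M)$ as a space of rational functions, so that $M'\leq M$ implies $H^0(M')\subseteq H^0(M)$. We write $C^{(e)}$ for the $e$-th symmetric power. From now on, a \emph{plane} is a vector subspace of dimension two. Two subspaces \emph{meet} if their intersection is nonzero.

\begin{definition}\label{irreducible}
A metrized complex is \emph{irreducible} if it is obtained from a single curve $C$, its \emph{main component}, by attaching loops, each subdivided at its midpoint by a rational component.
\end{definition}

We will use the following move. Given chips at the two nodes of an edge, they may be pushed the same distance $t$ into the edge, for any $t$ up to half its length. The corresponding function is $-\min(t,\text{distance to the endpoints})$ on the edge, and zero elsewhere. This places a chip at any prescribed point of the edge. The same move places a chip at any prescribed point on a loop of an irreducible complex, including its rational component.

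\begin{lemma}\label{lowGonality}
For every metrized complex, $\gon(\calC)\leq\sum_v\gon(C_v)$. If $\calC$ is irreducible with main component $C$, then $\gon(\calC)\leq 2\gon(C)$.
\end{lemma}
\begin{proof}
Choose a divisor $N_v$ of positive rank and degree $\gon(C_v)$ on each component. Then $\sum N_v$ has an effective representative through any point of any component. It also has one through the two nodes of any edge, because they lie on different components. By the move above, its rank is positive.

In the irreducible case, let $N$ be such a divisor on $C$. Then $2N$ has rank at least $2$ on $C$, so it has an effective representative through the two nodes of any loop.
\end{proof}

The next lemma translates questions about $\calC$ into questions about one component. It is a form of the theory of reduced divisors in \cite[Section 3]{AB}, and we include the short proof.

\begin{lemma}\label{restriction}
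Fix a component $C=C_v$. To every divisor $\calD$ of nonnegative rank on $\calC$, one can assign a divisor $M(\calD)$ on $C$ with the following properties.
\begin{enumerate}
\item For any divisor $S$ on $C$, the divisor $\calD-S$ has nonnegative rank if and only if $H^0(M(\calD)-S)\neq 0$.
\item If $\calE$ is effective and supported outside $C$, and $\calD-\calE$ has nonnegative rank, then $M(\calD)-M(\calD-\calE)$ is effective and supported on the nodes of $C$.
\item If $\calD$ has rank at least $r$, then $h^0(M(\calD))\geq r+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a rational function $\calf$ \emph{admissible} if $\calD+\ddiv(\calf)$ is effective outside $C$. Let $\Sigma(\calD)$ be the set of divisors $\calD|_C+\ddiv_v(f_\Gamma)$, as $\calf$ ranges over the admissible functions. This set is nonempty, and its elements have degree at most $\deg(\calD)$.

We claim that $\Sigma(\calD)$ is closed under taking pointwise maxima. Let $\calf$ and $\calg$ be admissible, normalized so that $f_\Gamma(v)=g_\Gamma(v)$, and set $h_\Gamma=\max(f_\Gamma,g_\Gamma)$. For a vertex $w$, set $h_w=f_w$ if $h_\Gamma(w)=f_\Gamma(w)$, and $h_w=g_w$ otherwise. At a point where $h_\Gamma$ agrees with one of the two functions, each outgoing slope of $h_\Gamma$ is at least the corresponding slope of that function. Therefore the resulting function $\calh$ is admissible. Each outgoing slope of $h_\Gamma$ at $v$ is the larger of the two given slopes, which proves the claim.

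It follows that $\Sigma(\calD)$ has a greatest element, and we take it to be $M(\calD)$. If $\calD-S+\ddiv(\calf)$ is effective, then $\calf$ is admissible and $f_v\in H^0(M(\calD)-S)$. Conversely, take an admissible $\calf$ that realizes $M(\calD)$, and replace $f_v$ by a nonzero element of $H^0(M(\calD)-S)$. Then $\calD-S+\ddiv(\calf)$ is effective. This proves (1). Part (2) holds because $\Sigma(\calD-\calE)\subseteq\Sigma(\calD)$, and the elements of $\Sigma(\calD)$ agree away from the nodes. For (3), apply (1) to all effective divisors $S$ of degree $r$.
\end{proof}

Let $\calD$ have rank at least $r\geq 1$. We write
$$
M=M(\calD),\qquad M_y=M(\calD-y)\quad\text{for a point $y$ of $\calC$ outside $C$}.
$$
Only finitely many divisors $M_y$ occur, since $M-M_y$ is effective, supported on the nodes, and of degree at most $\deg(M)$. For any points $y_1,\ldots,y_j$ outside $C$ and any $x\in C$, we have
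\begin{equation}\label{intersections}
\dim\Big(H^0(M-x)\cap\bigcap_{i=1}^j H^0(M_{y_i}-x)\Big)\geq r-j.
\end{equation}
Indeed, there is nothing to prove unless $j<r$, and then the intersection contains $H^0(M(\calD-y_1-\ldots-y_j)-x)$. Furthermore, by part (1) of the lemma, for a divisor $S$ on $C$,
\begin{equation}\label{criterion}
\calD-S\text{ has positive rank}\iff h^0(M-S)\geq 2\text{ and }h^0(M_y-S)\geq 1\text{ for all }y.
\end{equation}

To pass from \eqref{intersections} to \eqref{criterion}, we use the matroid parity theorem in the following form.

\begin{theorem}[Lov\'asz \cite{Lovasz}]\label{parity}
Let $\mathcal{H}$ be a finite collection of planes in a finite dimensional vector space, and let $\nu$ be the largest number of members of $\mathcal{H}$ whose sum is direct. Then there is a subspace $K$, and subspaces $A_1,\ldots,A_m$ containing $K$, such that every member of $\mathcal{H}$ either meets $K$ or is contained in some $A_i$, and
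$$
\nu=\dim (K)+\sum_{i=1}^m\left\lfloor\frac{\dim(A_i/K)}{2}\right\rfloor.
$$
\end{theorem}

\begin{proposition}\label{transversal}
Let $s\geq 1$, let $V$ be a complex vector space of dimension at most $2s$, and let $\{U_y\}$ be a finite family of subspaces. Suppose that for every $j\geq 0$, any $j$ of them intersect in dimension at least $s+1-j$, the empty intersection being $V$. Then the planes that meet every $U_y$ form a nonempty closed subset of $\Gr(2,V)$ of dimension at least $2s-2$.
\end{proposition}
\begin{proof}
Choose a basis for each annihilator $U_y^\perp\subseteq V^*$. Let $\mathcal{H}$ consist of the planes spanned by two elements of the same basis. A plane $P\subseteq V$ meets $U_y$ exactly when the restriction $U_y^\perp\to P^*$ is not surjective. Consequently, $P$ meets every $U_y$ if and only if no member of $\mathcal{H}$ surjects onto $P^*$.

Take $\nu$ members of $\mathcal{H}$ whose sum is direct, with $\nu$ maximal. They come from at most $\nu$ of the spaces $U_y$, and the intersection of those spaces has dimension at most $\dim(V)-2\nu$. By assumption, $\dim(V)-2\nu\geq s+1-\nu$, that is,
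$$
\nu\leq \dim(V)-s-1.
$$

Let $K,A_1,\ldots,A_m$ be as in Theorem \ref{parity}. Set $W=K^\perp$ and $B_i=A_i^\perp\subseteq W$. Let $w=\dim(W)$, and let $a_i=\dim(A_i/K)$, which is the codimension of $B_i$ in $W$. Suppose that a plane $P\subseteq W$ meets every $B_i$. A member of $\mathcal{H}$ that meets $K$ contains a nonzero functional vanishing on $P$. A member that lies in $A_i$ vanishes on a nonzero vector of $P$. In neither case does it surject onto $P^*$, so $P$ meets every $U_y$.

It remains to count such planes. The condition is vacuous when $a_i\leq 1$, so we discard those indices. The bound on $\nu$ gives $\sum\lfloor a_i/2\rfloor\leq w-s-1$. In particular $w\geq 2$, and
$$
\sum_i (a_i-1)\leq 2(w-s-1)\leq w-2,
$$
where the last inequality holds because $w\leq 2s$. Thus each $B_i$ is nonzero, and the planes in $W$ that meet it form a special Schubert variety of class $\sigma_{a_i-1}$. By Pieri's formula, the product of these classes contains $\sigma_{\sum(a_i-1)}$, so it is nonzero. Hence the Schubert varieties have a common point, and their intersection has dimension at least
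\[
2(w-2)-2(w-s-1)=2s-2.\qedhere
\]
\end{proof}

\section{Secant divisors on metrized complexes}\label{sec:proof}

\subsection{Base points in families of pencils}
In this subsection we work on a smooth curve $C$, with a fixed divisor $M$. For $e\geq 1$, consider the projective set
$$
Y_e=\{(P,S)\in\Gr(2,H^0(M))\times C^{(e)}\mid P\subseteq H^0(M-S)\}.
$$
A point $x\in C$ is a \emph{base point} of $(P,S)$ if $P\subseteq H^0(M-S-x)$.

Let $T\subseteq Y_e$ be closed and irreducible. Denote by $\calP$ the tautological bundle of rank two on $T$, and by $\calA$ the line bundle $\mathcal{O}(M-\mathcal{S})$ on $T\times C$, where $\mathcal{S}$ is the universal divisor. We omit pullbacks from the notation. Evaluation is a section of $\calP^\vee\otimes\calA$, and its zero locus is
$$
Z(T)=\{(t,x)\in T\times C\mid x\text{ is a base point of }t\}.
$$
In particular, every irreducible component of $Z(T)$ has dimension at least $\dim(T)-1$.

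\begin{lemma}\label{basePoints}
Suppose that $e<\gon(C)$, that $\dim(T)\geq 2$, and that the divisor $S$ is not constant on $T$. Then the projection $Z(T)\to C$ is surjective.
\end{lemma}
\begin{proof}
By passing to an irreducible surface through two points with different divisors $S$, we may assume that $\dim(T)=2$. Let $k=\deg(M)-e$, and let $\alpha:T\to\Pic^k(C)$ send $(P,S)$ to the class of $M-S$. Since $e<\gon(C)$, distinct effective divisors of degree $e$ are inequivalent, so $\alpha$ is not constant.

Fix $x_0\in C$, and let $\calL$ be the Poincar\'e bundle on $\Pic^k(C)\times C$ that is trivial on $\Pic^k(C)\times\{x_0\}$. By \cite[Chapter VIII, \S 2]{ACGH}, we have $c_1(\calL)=k\eta+\gamma$, where $\eta$ is the class of a point of $C$, the class $\gamma$ lies in the K\"unneth summand $H^1\otimes H^1$, and
$$
\eta^2=\eta\gamma=\gamma^3=0,\qquad \gamma^2=-2\eta\theta.
$$
Here $\theta$ is the class of the theta divisor. We use the same letters for the pullbacks of these classes to $T\times C$. By the universal property of $\calL$,
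$$
a:=c_1(\calA)=k\eta+\gamma+\beta,
$$
where $\beta$ is the class of a line bundle on $T$. Set $\lambda=c_1(\calP^\vee)$.

Suppose for contradiction that the image of $Z(T)$ is a finite set $F\subset C$. Then $\calP^\vee\otimes\calA$ has a nowhere vanishing section over $T\times (C\setminus F)$, so its second Chern class is represented by a cycle of dimension one supported on $T\times F$. The class $\gamma$ restricts to zero on each $T\times\{x\}$. Therefore,
$$
0=\int_{T\times C}\gamma\,\big(c_2(\calP^\vee)+\lambda a+a^2\big)=\int_{T\times C}(\lambda+2\beta)\gamma^2=-2\int_T(\lambda+2\beta)\,\theta.
$$
In the second equality, we used that the product of $\gamma$ with a class in $H^4(T)$ is zero. Since $\theta$ is ample on $\Pic^k(C)$ and $\alpha$ is not constant, a positive multiple of $\theta$ is represented on $T$ by a nonzero effective curve. We will reach a contradiction by showing that $\lambda+2\beta$ has positive degree on every irreducible curve $B\subset T$.

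For $x\in C\setminus F$, the evaluation $\calP\to\calA|_{T\times\{x\}}$ is surjective. Its kernel $\calN_x$ is a line bundle of class $-\lambda-\beta$. The induced section of $\calN_x^{-1}\otimes\calA$ is nonzero on every fiber $\{t\}\times C$, so it defines a morphism
$$
\psi_x:T\to C^{(k)}.
$$
It sends $(P,S)$ to the unique divisor through $x$ in the pencil that $P$ defines in $|M-S|$. The divisors containing $x_0$ form an ample divisor on $C^{(k)}$ \cite[Chapter VII, Proposition 2.2]{ACGH}. The pullback of its line bundle by $\psi_x$ is $(\calN_x^{-1}\otimes\calA)|_{T\times\{x_0\}}$, which has class $\lambda+2\beta$.

If this class does not have positive degree on $B$, then all the maps $\psi_x$ are constant on $B$. Hence the class of $M-S$ is constant on $B$, and so is $S$. The plane $P$ is determined by $S$ and two distinct divisors $\psi_x(P,S)$ and $\psi_{x'}(P,S)$, so it is constant as well. This is impossible, because $B$ is a curve in $\Gr(2,H^0(M))\times C^{(e)}$.
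\end{proof}

A base point at a node may be of no use to us, since the chip there may be needed to enter the graph. The surjectivity in Lemma \ref{basePoints} is what allows us to avoid the nodes.

\begin{proposition}\label{collecting}
Let $r\geq 2$, and suppose that $\gon(C)\geq 2r-3$. Let $\{M_y\}$ be a finite family of divisors on $C$ with $M_y\leq M$. Assume that for a general point $x\in C$, the planes in $H^0(M-x)$ that meet every $H^0(M_y-x)$ form a nonempty set of dimension at least $2r-4$. Then there is an effective divisor $S$ of degree $2r-3$ such that
$$
h^0(M-S)\geq 2\qquad\text{and}\qquad h^0(M_y-S)\geq 1\quad\text{for all }y.
$$
\end{proposition}
\begin{proof}
Let $X_e\subseteq Y_e$ consist of the pairs $(P,S)$ such that $P$ meets every $H^0(M_y-S)$. This is a closed condition: it says that the restriction map from $P$ to the sections of $\mathcal{O}(M)$ over the subscheme $S+M-M_y$ is not injective. We prove by induction that for $1\leq e\leq 2r-3$, there is a closed irreducible set $T_e\subseteq X_e$ of dimension at least $2r-2-e$ on which $S$ is not constant. Any point of $T_{2r-3}$ then provides the required divisor.

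The general fiber of $X_1\to C$ is nonempty of dimension at least $2r-4$. So $X_1$ has an irreducible component $T_1$ of dimension at least $2r-3$ that dominates $C$.

Suppose that $T_e$ is given, with $e\leq 2r-4$. Then $\dim(T_e)\geq 2$ and $e<\gon(C)$. By Lemma \ref{basePoints}, some irreducible component $Z$ of $Z(T_e)$ dominates $C$. Let $T_{e+1}$ be its image under the finite map
$$
Z\to Y_{e+1},\qquad (P,S,x)\mapsto (P,S+x).
$$
Then $\dim(T_{e+1})\geq\dim(T_e)-1$. The divisor $S+x$ is not constant, because $x$ takes infinitely many values.

Finally, we check that $T_{e+1}\subseteq X_{e+1}$. On a dense open subset of $Z$, the point $x$ is outside the supports of all the divisors $M-M_y$. For $(P,S,x)$ in this subset, choose a nonzero $f\in P\cap H^0(M_y-S)$. Since $x$ is a base point, $f\in H^0(M-S-x)$. Since $M_y$ and $M$ have the same coefficient at $x$, it follows that $f\in H^0(M_y-S-x)$. Thus a dense subset of $T_{e+1}$ lies in the closed set $X_{e+1}$, and hence all of it does.
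\end{proof}

\subsection{The secant theorem}
We now return to metrized complexes, and combine the two propositions.

\begin{theorem}\label{secant}
Let $\calD$ be a divisor of rank at least $r\geq 2$ on a metrized complex $\calC$ that has a component $C$ of gonality at least $2r-3$. Then there is an effective divisor $\calE$ of degree $2r-4$ such that $\calD-\calE$ has positive rank. There is such a divisor of degree $2r-3$ in each of the following cases:
\begin{enumerate}
\item $h^0(M(\calD))\leq 2r-1$.
\item $r\leq 3$.
\item $\calC$ is irreducible.
\end{enumerate}
\end{theorem}
\begin{proof}
When $r=2$ we may subtract any point, so assume that $r\geq 3$. Define $M$ and $M_y$ with respect to $C$, as in Section \ref{sec:preliminaries}.

We begin with case (1). For a general point $x\in C$, the space $V=H^0(M-x)$ has dimension at most $2r-2$. By \eqref{intersections}, its subspaces $H^0(M_y-x)$ satisfy the assumptions of Proposition \ref{transversal} with $s=r-1$. So the planes that meet all of them form a nonempty set of dimension at least $2r-4$. Proposition \ref{collecting} provides an effective divisor $S$ of degree $2r-3$, and $\calD-S$ has positive rank by \eqref{criterion}.

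From now on, assume that $h^0(M)\geq 2r$. Call a point $y$ outside $C$ \emph{costly} if $h^0(M_y)\leq 2r-3$. For every effective divisor $S$ of degree $2r-3$ on $C$, we have $h^0(M-S)\geq 2$, and $h^0(M_y-S)\geq 1$ whenever $y$ is not costly. If there are no costly points, then any such $S$ will do.

This is what happens in case (3). There, $C$ must be the main component, since $\gon(C)\geq 3$. If $y$ lies on the loop with nodes $p$ and $q$, then pushing chips from $p$ and $q$ into the loop shows that $M_y\geq M-p-q$. Hence $h^0(M_y)\geq 2r-2$.

Next, suppose that $y_0$ is costly. The divisor $\calD-y_0$ has rank at least $r-1\geq 2$, and
$$
h^0(M(\calD-y_0))\leq 2(r-1)-1.
$$
By case (1), applied with $r-1$ in place of $r$, there is an effective divisor $S$ of degree $2r-5$ such that $\calD-y_0-S$ has positive rank. Taking $\calE=y_0+S$ completes the proof of the general statement.

We are left with case (2), where $r=3$, $h^0(M)\geq 6$, and there are costly points. For such a point $y$, we have $h^0(M_y)=3$ by Lemma \ref{restriction}(3). So for a general $x\in C$, the spaces $H^0(M_y-x)$ with $y$ costly are planes, and any two of them meet by \eqref{intersections}. A family of pairwise meeting planes either lies in a space of dimension three, or has a nonzero vector in common. In the first case, every plane in that space meets all of them, and such planes form a set of dimension $2$. In the second case, every plane in $H^0(M-x)$ through the common vector meets all of them, and such planes form a set of dimension $h^0(M-x)-2\geq 3$. Therefore, Proposition \ref{collecting} applies to the divisors $M_y$ with $y$ costly. The resulting divisor $S$ has degree $3$, and satisfies the conditions in \eqref{criterion} for every $y$.
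\end{proof}

If no component has large gonality, then the complex itself has small gonality. This removes the assumption on the components.

\begin{theorem}\label{mainTheorem}
Let $\calC$ be a metrized complex with $n$ components, and suppose that it carries a divisor of degree $d$ and rank at least $r\geq 2$. Then
$$
\gon(\calC)\leq\max\{\,d-2r+4,\ n(2r-4)\,\}.
$$
In particular, $\gon(\calC)\leq d-2r+4$ if $d\geq (n+1)(2r-4)$. Moreover, $\gon(\calC)\leq d-2r+3$ if $r=3$ and $d\geq 2n+3$, or if $\calC$ is irreducible and $d\geq 6r-11$.
\end{theorem}
\begin{proof}
If some component has gonality at least $2r-3$, then all the assertions follow from Theorem \ref{secant}. Otherwise, every component has gonality at most $2r-4$, and Lemma \ref{lowGonality} gives $\gon(\calC)\leq n(2r-4)$. This is at most $d-2r+4$ when $d\geq (n+1)(2r-4)$, and at most $d-3$ when $r=3$ and $d\geq 2n+3$. If $\calC$ is irreducible, the same lemma gives $\gon(\calC)\leq 4r-8$, which is at most $d-2r+3$ when $d\geq 6r-11$.
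\end{proof}

\subsection{The Clifford index}
Let $\calK$ be the canonical class of $\calC$. The \emph{Clifford index} $\Cliff(\calC)$ is the minimum of $\deg(\calD)-2r(\calD)$ over the divisors $\calD$ such that both $\calD$ and $\calK-\calD$ have positive rank, provided that there are any. Our results restrict the complexes on which it could be far from the gonality.

\begin{corollary}
Suppose that $\gon(\calC)>\Cliff(\calC)+4$, and let $r$ be the rank of any divisor that computes the Clifford index. Then every component of $\calC$ has gonality at most $2r-4$. In particular, if $\calC$ has $n$ components, then
$$
r\geq \frac{\gon(\calC)}{2n}+2.
$$
\end{corollary}
\begin{proof}
The divisor has degree $d=\Cliff(\calC)+2r$, so $\gon(\calC)>d-2r+4$. This forces $r\geq 2$. The first assertion now follows from Theorem \ref{secant}, and the second from Lemma \ref{lowGonality}.
\end{proof}

\begin{remark}\label{gap}
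The constant $4$ enters only when a costly point $y_0$ is subtracted in the proof of Theorem \ref{secant}. It could be replaced by $3$ in that theorem, in the sense that $\calE$ could always be taken of degree $2r-3$, if Proposition \ref{transversal} remained true with the assumption $\dim(V)\leq 2s$ replaced by $\dim(U_y)\leq 2s-2$ for all $y$. The argument for case (2) proves this when $s=2$. We do not know whether it holds in general.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} O.~Amini and M.~Baker, \emph{Linear series on metrized complexes of algebraic curves}, Math. Ann. \textbf{362} (2015), 55--106.

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Volume I}, Springer, 1985.

\bibitem{BN} M.~Baker and S.~Norine, \emph{Riemann--Roch and Abel--Jacobi theory on a finite graph}, Adv. Math. \textbf{215} (2007), 766--788.

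\bibitem{CZ} G.~Capobianco and A.~Zheng, \emph{A tropical version of Martens' theorem for metric graphs}, arXiv:2512.13208.

\bibitem{Co1} M.~Coppens, \emph{Clifford's theorem for graphs}, arXiv:1304.6101.

\bibitem{Co2} M.~Coppens, \emph{The relation between the gonality and the Clifford index of a chain of cycles}, arXiv:2403.17872.

\bibitem{Co3} M.~Coppens, \emph{A study of general Martens-special chains of cycles}, arXiv:2410.07180.

\bibitem{CM} M.~Coppens and G.~Martens, \emph{Secant spaces and Clifford's theorem}, Compositio Math. \textbf{78} (1991), 193--212.

\bibitem{DJKM} A.~Deveau, D.~Jensen, J.~Kainic and D.~Mitropolsky, \emph{Gonality of random graphs}, Involve \textbf{9} (2016), 715--720.

\bibitem{FHL} W.~Fulton, J.~Harris and R.~Lazarsfeld, \emph{Excess linear series on an algebraic curve}, Proc. Amer. Math. Soc. \textbf{92} (1984), 320--322.

\bibitem{Len} Y.~Len, \emph{Hyperelliptic graphs and metrized complexes}, with an appendix joint with D.~Jensen, arXiv:1601.01968.

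\bibitem{Lovasz} L.~Lov\'asz, \emph{Selecting independent lines from a family of lines in a space}, Acta Sci. Math. (Szeged) \textbf{42} (1980), 121--131.

\end{thebibliography}

\end{document}
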